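\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[round,semicolon]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Us}{\bm U_\star}
\newcommand{\D}{\bm\Delta}
\newcommand{\e}{\mathrm e}
\newcommand{\amix}{\alpha_{\rm mix}}
\newcommand{\cmix}{c_{\rm mix}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title{An Elementary Proof of the Finite-Sample Guarantees for Inclusion Probabilities on Unbalanced Panels}
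\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the main theorem of \citet{schneider26}, on the consistency and the finite-sample error of a sum-of-squares estimator of inclusion probabilities. Around its target the objective is exactly an affine function plus a sum of terms $x-\log(1+x)$, and an elementary bound on this function yields both consistency and localization. No uniform law of large numbers, self-concordance calculus or matrix concentration is needed. We also prove the two tail inequalities that remain, so the only result taken from outside a first course in probability is the ergodic theorem. The theorem is obtained in full and with sharper bounds. A dimension factor disappears under independence, and $(\log T)^2$ becomes $\log T$ under geometric mixing.
\end{abstract}

\section{Introduction}\label{sec_intro}

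When a panel reports which of its members default, claim or fail in each period, one wants the probability of that event as a function of a member's covariates. \citet{schneider26} models this function by a sum of squares and fits it by Poisson quasi-likelihood over the positive semidefinite cone. His main theorem, Theorem~4.1 of that paper, shows that the fit is consistent on stationary ergodic panels and bounds its error in finite samples, in probability and in mean square.

A proof of that theorem has three tasks. (T1) It must derive consistency from integrability and uniqueness of the target alone. (T2) It must confine the empirical minimizer in an unbounded feasible set, whose boundary may contain the target, using curvature at the target only. (T3) It must control the average score and the average Hessian, under independence and under mixing. The original proof has separate tools for each. For (T1) it uses a uniform law of large numbers for convex functions \citep[Theorem~10.8]{rockafellar97}. For (T2) it bounds third derivatives of the sample and population risks, applies Gr\"onwall's inequality on a ball, leaves the ball by convexity, and obtains uniqueness from a Hessian comparison of \citet{bach10}. For (T3) it invokes four concentration theorems, due to \citet{milz23}, \citet{pinelis94}, \citet{tropp15} and \citet{mpr09}.

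We make three simplifications. First, one expansion serves both (T1) and (T2). The objective lies above an explicit function of its gradient and Hessian at the target, and the inequality holds on the whole parameter space (Proposition~\ref{prop_exp}). Localization is then a linear inequality for the distance to the target, and consistency needs the ergodic theorem for only one vector and one matrix.

Second, one inequality for independent vectors handles both the score and the Hessian (Lemma~\ref{lem_iid}). The Hessian of a period is bounded in Hilbert--Schmidt norm, so it can be treated as a vector, and the matrix Bernstein inequality is unnecessary.

Third, the Bernstein inequality under geometric mixing has a half-page proof (Lemma~\ref{lem_mix}). We bound the Laplace transform on one Cantor-like set of periods and average over its translates. A reader willing to cite this and the previous inequality from the literature can skip both lemmas and still obtain the original theorem. We prove them so that no step is delegated.

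Section~\ref{sec_est} sets up the estimator and the expansion, Section~\ref{sec_theory} states the theorem and compares it with the original, and Section~\ref{sec_concl} concludes. All proofs are in Appendix~\ref{app_proofs}.

\subsection{Related literature}\label{sec_lit}

The estimator, the conditions and the theorem are those of \citet{schneider26}, who takes the model class from \citet{marteauferey20}. We know of no other proof of the theorem. Confining a convex minimizer by its score and a lower bound on curvature is a standard strategy \citep{hjortpollard93,bach10,ostrovskiibach21,chardon24}, and \citet[Lemma~3.1]{lerasleroche26} give a recent general form. It calls for curvature on a neighborhood of the target, or for a differential inequality that supplies it. For strongly convex integrands no neighborhood is needed \citep{milz23}, but the present loss is not strongly convex. Bounding a likelihood between two quadratics goes back at least to \citet{spokoiny12}, and the function $x-\log(1+x)$ and its bounds are familiar from interior-point theory \citep[Chapter~5]{nesterov18}. Our point is that for this loss the function is the exact remainder, so the general theory can be bypassed, for consistency as well as for localization.

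The two bounds of Lemma~\ref{lem_iid} are known \citep[Theorem~3.5]{pinelis94}, \citep[Theorem~1]{milz23}. The use of the hyperbolic cosine is due to \citet{pinelissakhanenko86}, and the reduction of the sub-Gaussian case to a scalar moment bound follows Milz. We replace the differentiation of the norm by a chord inequality in the manner of \citet{hoeffding63}. Treating random operators as Hilbert--Schmidt vectors is common in learning theory \citep{rosasco10}.

In Lemma~\ref{lem_mix}, the Cantor-like set and the factorization across its gaps come from \citet{mpr09}. They treat the omitted periods by repeating the construction, and their Theorem~2 carries the factor $(\log T)^2$. We instead write the sum as an average of sparse sums, a device used for other dependence structures by \citet[Section~5]{hoeffding63} and \citet{janson04}. This leaves one factor $\log T$, as in the bound of \citet{adamczak08} for Markov chains. We have not found the resulting inequality for strongly mixing sequences in the literature.

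\section{The estimator}\label{sec_est}

\subsection{Data and objective}

Period $t$ supplies $\xi_t=(n_t,S_{t+1},\bm z_t)$, that is, $n_t$ items with covariates $z_{t,i}$ and a selected subset $S_{t+1}\subseteq\{1,\dots,n_t\}$. The sequence $\{\xi_t\}_{t\ge0}$ is strictly stationary. The symmetric $m\times m$ matrices form a Euclidean space $\Sy^m$ of dimension $M=m(m+1)/2$, with inner product $\langle\bm A,\bm B\rangle=\tr(\bm A\bm B)$ and norm $\|\cdot\|_F$, and $\Sy^m_+$ is the positive semidefinite cone. For an operator $\Hcal$ on $\Sy^m$ we write $\Hcal[\D,\D]\coloneqq\langle\Hcal\D,\D\rangle$, and $\bm A\otimes\bm A$ is the operator $\D\mapsto\langle\bm A,\D\rangle\bm A$.

Given a row vector $\bm\phi$ of $m$ Borel functions, put $\bm C(z)\coloneqq\bm\phi(z)^\top\bm\phi(z)$ and $\bm C_{t,i}\coloneqq\bm C(z_{t,i})$. The model curve is $\ell_{\bm U}(z)\coloneqq\langle\bm C(z),\bm U\rangle$. With a penalty level $\lambda\ge0$ and a weight $\bm G\in\Sy_+^m$, the objective of period $t$ is
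\begin{equation}\label{obj}
\Rcal(\bm U,\xi_t)\coloneqq\langle\bm Q_t,\bm U\rangle-\sum_{i\in S_{t+1}}\log\langle\bm C_{t,i},\bm U\rangle,\qquad \bm Q_t\coloneqq\sum_{i\le n_t}\bm C_{t,i}+\lambda\bm G,
\end{equation}
where $-\log x=+\infty$ for $x\le0$. It is convex and lower semicontinuous in $\bm U$. Let $\Rcal_T$ be its average over $0\le t<T$ and $\Ecal$ its expectation. An estimator $\hat{\bm U}_T$ is any minimizer of $\Rcal_T$ over a closed convex set $\Ccal\subseteq\Sy^m_+$. The target $\Us$ is a point of $\Ccal$, and the weakest condition we use is
\begin{enumerate}
\item[(P0)] $\E|\Rcal(\bm U,\xi_0)|<\infty$ for every $\bm U$ in an open convex set $\Ocal\ni\Us$.
\end{enumerate}
Fix $r_0>0$ such that $\Ocal$ contains the closed ball of radius $r_0$ around $\Us$.

\subsection{The expansion at the target}

For $i\in S_{t+1}$ let $\bm A_{t,i}\coloneqq\bm C_{t,i}/\langle\bm C_{t,i},\Us\rangle$. The gradient and the Hessian of~\eqref{obj} at $\Us$ are
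\[
\bm g_t\coloneqq\bm Q_t-\sum_{i\in S_{t+1}}\bm A_{t,i},\qquad \Hcal_t\coloneqq\sum_{i\in S_{t+1}}\bm A_{t,i}\otimes\bm A_{t,i}.
\]
Their averages over $0\le t<T$ are $\bar{\bm g}_T$ and $\bar\Hcal_T$, and their expectations are $\bm g_\star$ and $\Hcal_\star$. The function $\omega(x)\coloneqq x-\log(1+x)$ is nonnegative, strictly convex on $(-1,\infty)$ and infinite elsewhere.

\begin{proposition}[The expansion]\label{prop_exp}
Assume (P0).
\begin{enumerate}
\item\label{exp_norm} \emph{Bounded design.} Almost surely, every $\bm A_{t,i}$ is well defined and $\|\bm A_{t,i}\|_F\le1/r_0$.
\item\label{exp_id} \emph{Remainder.} Let $\kappa$ be any constant that bounds all $\|\bm A_{t,i}\|_F$ almost surely. Then, almost surely and for all $\D\in\Sy^m$,
\begin{equation}\label{ident}
\Rcal(\Us+\D,\xi_t)=\Rcal(\Us,\xi_t)+\langle\bm g_t,\D\rangle+\rho_t(\D),\qquad\rho_t(\D)\coloneqq\sum_{i\in S_{t+1}}\omega\big(\langle\bm A_{t,i},\D\rangle\big),
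\end{equation}
\begin{equation}\label{bounds}
\rho_t(\D)\ge\frac{\Hcal_t[\D,\D]}{2(1+\kappa\|\D\|_F)},\qquad\text{and}\qquad\rho_t(\D)\le\Hcal_t[\D,\D]\quad\text{if }\kappa\|\D\|_F\le\tfrac12 .
\end{equation}
\item\label{exp_int} \emph{Integrability.} $\bm g_0$ and $\Hcal_0$ are integrable. Thus \eqref{ident} and~\eqref{bounds} pass to $\Rcal_T$ by averaging and to $\Ecal$ by taking expectations.
\item\label{exp_foc} \emph{First-order condition.} If $\Us$ minimizes $\Ecal$ over $\Ccal\cap\Ocal$, then $\langle\bm g_\star,\bm U-\Us\rangle\ge0$ for all $\bm U\in\Ccal$.
\end{enumerate}
\end{proposition}

The lower bound in~\eqref{bounds} holds at every distance from the target. It is quadratic nearby and linear far away, and linear growth is enough to dominate a small score.

\section{Statistical properties}\label{sec_theory}

The finite-sample statements use three conditions.
\begin{enumerate}
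\item[(P1)] $B\coloneqq\sup_z\|\bm\phi(z)\|_2<\infty$.
\item[(P2)] $n_t\le\bar n$ and $|S_{t+1}|\le\bar s\le\bar n$ almost surely.
\item[(P3)] For some $\underline c>0$ and some bounded open convex set $\Ocal\ni\Us$, almost surely $\langle\bm C_{0,i},\bm U\rangle\ge\underline c$ for all $i\in S_1$ and $\bm U\in\Ocal$.
\end{enumerate}
They come with the constants $\bar b\coloneqq B^2\bar n+\lambda\|\bm G\|_F$, $H\coloneqq\bar sB^4/\underline c^2$ and $M_\psi\coloneqq2B^2/\underline c$. The centered score is $\bm\Psi_t\coloneqq\bm g_t-\bm g_\star$, with average $\bar{\bm\Psi}_T$ and with coordinates $\Psi_{t,j}$ in a fixed orthonormal basis of $\Sy^m$. Put $\gamma(k)\coloneqq\E\langle\bm\Psi_0,\bm\Psi_k\rangle$ and $\sigma^2_{\rm LR}\coloneqq\gamma(0)+2\sum_{k\ge1}|\gamma(k)|$. The mixing coefficient $\amix(k)$ is the supremum of $|\Cov(\bm 1_E,\bm 1_{E'})|$ over $t\ge0$, $E\in\sigma(\xi_s,s\le t)$ and $E'\in\sigma(\xi_s,s\ge t+k)$. Statements about events hold up to null sets. Every bound below comes from a measurable majorant, so it may be read in outer probability or outer expectation.

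\begin{theorem}[Consistency and finite-sample guarantees]\label{thm_main}
Let $\{\xi_t\}$ be strictly stationary and ergodic. In part~\ref{m_cons} assume (P0). In parts~\ref{m_loc}--\ref{m_mse} assume (P1)--(P3), that $\Us$ minimizes $\Ecal$ over $\Ccal$, and that for some $\alpha>0$
\begin{equation}\label{curv}
\Hcal_\star[\D,\D]\ge\alpha\|\D\|_F^2\qquad\text{for all }\D\in\Sy^m .
\end{equation}
Fix $0<\epsilon_0\le\alpha/(6M_\psi)$, and let $\Acal_T^{\rm H}\coloneqq\{\|\bar\Hcal_T-\Hcal_\star\|_{\rm op}\le\alpha/2\}$ and $\Acal_T^{\rm s}\coloneqq\{\|\bar{\bm\Psi}_T\|_F<\epsilon_0\}$.
\begin{enumerate}
\item\label{m_cons} \emph{Consistency.} Suppose that $\Us$ is the only minimizer of $\Ecal$ over $\Ccal\cap\Ocal$. Then, almost surely, $\hat{\bm U}_T$ exists for all large $T$, and $\hat{\bm U}_T\to\Us$ for any choice of minimizers.

\item\label{m_loc} \emph{Localization.} On $\Acal_T^{\rm H}\cap\Acal_T^{\rm s}$ there is exactly one minimizer, and it satisfies
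\[
\|\hat{\bm U}_T-\Us\|_F\le6\|\bar{\bm\Psi}_T\|_F/\alpha .
\]

\item\label{m_conc} \emph{Concentration.} For $\epsilon>0$ let $r_\epsilon\coloneqq\min(\alpha\epsilon/6,\epsilon_0)$, and let $F_\epsilon$ be the complement of the event that $\hat{\bm U}_T$ exists, is unique and satisfies $\|\hat{\bm U}_T-\Us\|_F<\epsilon$. Then $F_\epsilon\subseteq\{\|\bar{\bm\Psi}_T\|_F\ge r_\epsilon\}\cup(\Acal_T^{\rm H})^{\rm c}$. If the $\xi_t$ are i.i.d.\ and $\E\exp(\|\bm\Psi_0\|_F^2/\tau^2)\le\e$, then
\begin{equation}\label{conciid}
\Pa[F_\epsilon]\le2\exp\Big(-\frac{Tr_\epsilon^2}{3\tau^2}\Big)+2\exp\Big(-\frac{T\alpha^2}{16H^2}\Big).
\end{equation}
If $\amix(k)\le\e^{-2\cmix k}$ for $k\ge1$, with $\cmix>0$, and $|\Psi_{0,j}|\le b_j$ almost surely, then for $T\ge2$
\begin{equation}\label{concmix}
\begin{split}
\Pa[F_\epsilon]\le{}&2M\exp\Big(-\frac{Tr_\epsilon^2}{128M\bar v^2+16\sqrt M\,\bar b_gLr_\epsilon}\Big)\\
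&+2M^2\exp\Big(-\frac{T\alpha^2}{512M^2v_H^2+64MHL\alpha}\Big),
\end{split}
\end{equation}
where $L\coloneqq\lceil1/\cmix\rceil\lceil\log_2T\rceil$, $\bar b_g\coloneqq\max_jb_j$, $\bar v^2\coloneqq\max_j\sum_{k\in\mathbb Z}|\E[\Psi_{0,j}\Psi_{|k|,j}]|$ and $v_H^2\coloneqq4H^2(1+8\sum_{k\ge1}\amix(k))$.

\item\label{m_mse} \emph{Mean-squared error.} If $\sigma^2_{\rm LR}<\infty$, then
\[
\E\big[\|\hat{\bm U}_T-\Us\|_F^2\,\bm 1_{\Acal_T^{\rm H}\cap\Acal_T^{\rm s}}\big]\le36\,\sigma_{\rm LR}^2/(\alpha^2T).
\]
If $|\Psi_{0,j}|\le b_j$ almost surely, then $|\gamma(k)|\le4\amix(k)\sum_jb_j^2$.

\item\label{m_curve} \emph{Fitted curve.} Under (P1), $\sup_z|\ell_{\hat{\bm U}_T}(z)-\ell_{\Us}(z)|\le B^2\|\hat{\bm U}_T-\Us\|_F$, which carries parts~\ref{m_cons}--\ref{m_mse} over to the curve.

\item\label{m_prim} \emph{Primitive conditions.} Conditions (P1)--(P3) imply (P0). They also imply that $\Ecal:\Sy^m\to(-\infty,+\infty]$ is convex and lower semicontinuous, that on $\Ocal$ it may be differentiated twice under the expectation, so that $\bm g_\star=\nabla\Ecal(\Us)$ and $\Hcal_\star=\nabla^2\Ecal(\Us)$, and that
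\[
\|\bm\Psi_0\|_F\le b_\Psi\coloneqq2\big(B^2\bar s/\underline c+\bar b\big)\quad\text{almost surely.}
\]
Consequently $\tau=b_\Psi$ is admissible in~\eqref{conciid}, the first term there may be replaced by $2\exp(-Tr_\epsilon^2/(2b_\Psi^2))$, and $\sum_k\amix(k)<\infty$ implies $\sigma^2_{\rm LR}<\infty$. If $\Us$ minimizes $\Ecal$ over $\Ccal$ and~\eqref{curv} holds, there is no other minimizer.
\end{enumerate}
\end{theorem}

This contains Theorem~4.1 of \citet{schneider26}. His parts 1--6 are the case $\Ccal=\Sy^m_+$, and his part~7 is the case of general $\Ccal$. His threshold $\epsilon_0=\frac\alpha6\min\{r_0,M_\psi^{-1}\}$ is among those allowed here. Under independence his second term is $2M\exp(-T\alpha^2/(32H^2+\frac83H\alpha))$, which exceeds the second term of~\eqref{conciid}. Under mixing his bound, spelled out in his Lemma~A.6, is that for $T\ge4$
\[
\begin{split}
\Pa[F_\epsilon]\le{}&2M\exp\Big(-\frac{C_{\rm mix}Tr_\epsilon^2}{M(\bar v^2+\bar b_g^2/T)+\sqrt M\,\bar b_g(\log T)^2r_\epsilon}\Big)\\
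&+2M^2\exp\Big(-\frac{C_{\rm mix}T\alpha^2}{4M^2(v_H^2+4H^2/T)+4M\alpha H(\log T)^2}\Big),
\end{split}
\]
with an unspecified $C_{\rm mix}>0$ depending only on $\cmix$. Since $\lceil\log_2T\rceil\le8(\log T)^2$ for $T\ge4$, this follows from~\eqref{concmix} with $C_{\rm mix}=1/(128\lceil1/\cmix\rceil)$.

\section{Conclusion}\label{sec_concl}

The guarantees rest on a single feature of the loss, its exact remainder $x-\log(1+x)$. Once that is bounded, the data enter only through the average gradient and the average Hessian at the target, and short arguments control both. The limit distributions and the log-link fit of \citet{schneider26} are separate theorems, which we have not revisited. Lemma~\ref{lem_mix} does not involve the estimator and applies to any bounded function of a stationary, geometrically mixing sequence.

\appendix
\section{Proofs}\label{app_proofs}

\subsection{Proofs for Section~\ref{sec_est}}

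\begin{proof}[Proof of Proposition~\ref{prop_exp}]
\ref{exp_norm}: The objective~\eqref{obj} is finite only if all its logarithms have positive arguments. By (P0) this holds almost surely, for all $t$, at $\Us$ and at $\Us+\D$ for all $\D$ in a countable dense subset of $\{\|\D\|_F\le r_0\}$. Hence $\bm A_{t,i}$ is well defined and $\langle\bm A_{t,i},\D\rangle>-1$ on that subset, which gives $r_0\|\bm A_{t,i}\|_F\le1$.

\ref{exp_id}: Substituting $\langle\bm C_{t,i},\Us+\D\rangle=\langle\bm C_{t,i},\Us\rangle(1+\langle\bm A_{t,i},\D\rangle)$ into~\eqref{obj} gives~\eqref{ident}. For $x>-1$,
\[
\omega(x)=x^2\int_0^1\frac{s\,ds}{1+sx}.
\]
Thus $\omega(x)\ge x^2/(2(1+|x|))$ for all real $x$, and $\omega(x)\le x^2$ for $|x|\le1/2$. Take $x=\langle\bm A_{t,i},\D\rangle$, for which $|x|\le\kappa\|\D\|_F$, and sum over $i$.

\ref{exp_int}: Let $\|\D\|_F\le r_0$. Adding~\eqref{ident} at $\D$ and at $-\D$ shows that $\rho_0(\D)+\rho_0(-\D)$ is integrable. Both terms are nonnegative, so $\rho_0(\D)$ is integrable. Then so are $\langle\bm g_0,\D\rangle$, by~\eqref{ident}, and $\Hcal_0[\D,\D]$, by the lower bound in~\eqref{bounds}. Linearity and polarization give the claim.

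\ref{exp_foc}: For $\D=\bm U-\Us$ and small $s>0$, the upper bound in~\eqref{bounds} gives
\[
0\le\Ecal(\Us+s\D)-\Ecal(\Us)\le s\langle\bm g_\star,\D\rangle+s^2\Hcal_\star[\D,\D].
\]
Divide by $s$ and let $s\downarrow0$.
\end{proof}

\subsection{Auxiliary results for Section~\ref{sec_theory}}

In this subsection $\bar X\coloneqq T^{-1}\sum_{t<T}X_t$ and $r>0$.

\begin{lemma}[Independent sums]\label{lem_iid}
Let the $X_t$ be centered i.i.d.\ vectors of a Euclidean space. Then $\Pa[\|\bar X\|\ge r]\le2\exp(-Tr^2/(2V))$, with $V=b^2$ if $\|X_0\|\le b$, and with $V=\frac32\tau^2$ if $\E\exp(\|X_0\|^2/\tau^2)\le\e$.
\end{lemma}

\begin{proof}
Let $\|x\|=p$ and $\|y\|\le q$, and put $\mu\coloneqq\langle x,y\rangle/(pq)\in[-1,1]$, with $\mu=0$ if $pq=0$. Then $\|x+y\|^2\le\frac{1+\mu}2(p+q)^2+\frac{1-\mu}2(p-q)^2$. The function $\cosh\sqrt{\cdot}$ is increasing and convex, having positive Taylor coefficients, so
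\begin{equation}\label{chord}
\cosh\|x+y\|\le\cosh p\cosh q+\mu\sinh p\sinh q .
\end{equation}
We apply this with $y=\theta X_0$, $\theta>0$, to show that for every fixed $x$
\begin{equation}\label{step}
\E\cosh\|x+\theta X_0\|\le\e^{\theta^2V/2}\cosh\|x\| .
\end{equation}
In the bounded case take $q=\theta b$. Then $\E\mu=0$ and $\cosh q\le\e^{q^2/2}$, which gives~\eqref{step}.

In the other case scale to $\tau=1$ and take $q=\theta u$ with $u\coloneqq\|X_0\|$. Now $\E[\mu q]=0$, so the last term of~\eqref{chord} has the same mean as $\mu\sinh p\,(\sinh q-q)\le\cosh p\,(\sinh q-q)$. The left side of~\eqref{step} is therefore at most $\cosh p\;\E[\e^{\theta u}-\theta u]$. The inequalities $u^2\le\frac32\e^{2u^2/3-1}$ and $\theta u\le u^2/3+3\theta^2/4$ give
\[
u^2\e^{\theta u}\le\e^{u^2-1}\cdot\tfrac32\e^{3\theta^2/4}\le\e^{u^2-1}\,\frac{d^2}{d\theta^2}\e^{3\theta^2/4}.
\]
Integrating twice from $\theta=0$ yields $\e^{\theta u}-\theta u-1\le\e^{u^2-1}(\e^{3\theta^2/4}-1)$. Since $\E\e^{u^2-1}\le1$, \eqref{step} follows.

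Using~\eqref{step} $T$ times gives $\E\cosh\|\theta T\bar X\|\le\e^{T\theta^2V/2}$. Conclude by Markov's inequality, with $\cosh s\ge\e^s/2$ and $\theta=r/V$.
\end{proof}

We next recall the covariance inequality of \citet{ibragimov62}. Let $Y$ be $\sigma(\xi_s,s\le t)$-measurable and $Z$ be $\sigma(\xi_s,s\ge t+k)$-measurable, with values in intervals of lengths $y$ and $z$. After a shift these are $[0,y]$ and $[0,z]$, and Fubini's theorem gives
\begin{equation}\label{cov}
|\Cov(Y,Z)|=\Big|\int_0^y\!\!\int_0^z\Cov(\bm 1_{\{Y>u\}},\bm 1_{\{Z>w\}})\,dw\,du\Big|\le\amix(k)\,yz .
\end{equation}

\begin{lemma}[Mixing sums]\label{lem_mix}
Let $\amix(k)\le\e^{-2\cmix k}$ for $k\ge1$. Let $X_t=f(\xi_t)$ be real and centered, with $|X_t|\le b$ and $\sum_{k\in\mathbb Z}|\E[X_0X_{|k|}]|\le v^2$. Then for $T\ge2$ and $L=\lceil1/\cmix\rceil\lceil\log_2T\rceil$,
\[
\Pa\big[|\bar X|\ge r\big]\le2\exp\Big(-\frac{Tr^2}{128v^2+16bLr}\Big).
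\]
\end{lemma}

\begin{proof}
Write $\nu\coloneqq\lceil1/\cmix\rceil$ and $J\coloneqq\lceil\log_2T\rceil$, so that $L=\nu J$. Put $\theta\coloneqq r/(8v^2+bLr)\le1/(bL)$, and $X_I\coloneqq\sum_{t\in I}X_t$ for $I\subseteq\{0,\dots,T-1\}$.

\emph{A sparse set.} Start with $K_0\coloneqq\{0,\dots,L-1\}$ and $d_0\coloneqq L$, and double it across gaps of length $w_j\coloneqq\nu(J+2^j)$,
\[
K_{j+1}\coloneqq K_j\cup(K_j+d_j+w_j),\qquad d_{j+1}\coloneqq2d_j+w_j .
\]
Then $K_j\subseteq[0,d_j)$ and $|K_j|=2^jL$. With $N\coloneqq|K_J|$ we have $N\ge T$ and $d_J\le\frac52N$, because $2^{-J}d_J=L+\sum_{j<J}2^{-j-1}w_j\le\frac52L$.

\emph{Its Laplace transform.} We claim that if $I$ lies in a translate of $K_j$, then
\begin{equation}\label{induct}
\E\e^{\theta X_I}\le\exp\big(\theta^2v^2|I|+(2^j-1)\e^{-2J}\big).
\end{equation}
For $j=0$ we have $|\theta X_I|\le1$, so this follows from $\e^x\le1+x+x^2$ on $[-1,1]$ and $\E X_I^2\le v^2|I|$. If $I$ lies in a translate of $K_{j+1}$, split it at the middle gap into $I'$ and $I''$, each in a translate of $K_j$. Since $\theta b|I|\le2^{j+1}$ and $2\cmix w_j\ge2J+2^{j+1}$, inequality~\eqref{cov} gives
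\[
\E\e^{\theta X_I}-\E\e^{\theta X_{I'}}\,\E\e^{\theta X_{I''}}\le\amix(w_j)\,\e^{\theta b|I|}\le\e^{-2J}.
\]
As $\e^x+y\le\e^{x+y}$ for $x,y\ge0$, the claim follows by induction. At $j=J$ the right side of~\eqref{induct} is at most $2\e^{\theta^2v^2T}$, since $2^J\e^{-2J}<\log2$.

\emph{Averaging.} Let $I_u\coloneqq(K_J+u)\cap\{0,\dots,T-1\}$ for the $4N$ integers $u$ with $T-4N\le u<T$. For $0\le t<T$ and $k\in K_J$ the integer $u=t-k$ is in this range, as $-d_J\ge T-4N$. So each $t$ lies in exactly $N$ of the sets $I_u$, and the average of the $X_{I_u}$ is $T\bar X/4$. By convexity of the exponential, $\E\e^{\theta T\bar X/4}\le2\e^{\theta^2v^2T}$. Apply this to $\pm X_t$ and use Markov's inequality and $\theta v^2\le r/8$ to get $\Pa[|\bar X|\ge r]\le4\e^{-T\theta r/8}$. A probability is at most its square root, which gives the stated bound.
\end{proof}

\subsection{Proofs for Section~\ref{sec_theory}}

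\begin{proof}[Proof of Theorem~\ref{thm_main}]
The set $\Mcal_T\coloneqq\{\bm U\in\Ccal:\Rcal_T(\bm U)\le\Rcal_T(\Us)\}$ is closed and convex, and it contains $\Us$ and every minimizer. If it is bounded, a minimizer exists by lower semicontinuity. In parts~\ref{m_cons} and~\ref{m_loc} we therefore bound $\Mcal_T$. Part~\ref{m_prim} is proved second, since the remaining parts use it.

\ref{m_cons}: By Birkhoff's theorem, the time average of an integrable function of a stationary ergodic sequence converges almost surely to its mean. So $\bar{\bm g}_T\to\bm g_\star$ and $\bar\Hcal_T\to\Hcal_\star$ on an event of probability one, on which we work. Take $\kappa=1/r_0$ and $0<\delta\le r_0/2$, and consider the compact, possibly empty, set of all $\D$ with $\|\D\|_F=\delta$ and $\Us+\D\in\Ccal$. Uniformly on this set, by~\eqref{ident} and~\eqref{bounds},
\[
\Rcal_T(\Us+\D)-\Rcal_T(\Us)\ \ge\ \langle\bar{\bm g}_T,\D\rangle+\tfrac13\bar\Hcal_T[\D,\D]\ \longrightarrow\ \langle\bm g_\star,\D\rangle+\tfrac13\Hcal_\star[\D,\D].
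\]
The limit is continuous in $\D$. By Proposition~\ref{prop_exp}, part~\ref{exp_foc}, and the upper bound in~\eqref{bounds}, it is at least $\frac13(\Ecal(\Us+\D)-\Ecal(\Us))>0$. Hence for large $T$ the convex set $\Mcal_T$ misses the sphere of radius $\delta$ around $\Us$, and so lies inside it. As $\delta$ is arbitrary, part~\ref{m_cons} follows.

\ref{m_prim}: We have $\|\bm C(z)\|_F=\|\bm\phi(z)\|_2^2\le B^2$ and $\|\bm Q_t\|_F\le\bar b$. On $\Ocal$ the arguments $\ell_i$ of the logarithms in~\eqref{obj} lie between $\underline c$ and $B^2\sup_{\Ocal}\|\bm U\|_F$, so the objective is bounded there and (P0) holds. By~\eqref{ident}, $\Ecal$ is an affine function plus the expectation of a nonnegative, convex, lower semicontinuous one. It is thus convex with values in $(-\infty,+\infty]$, and lower semicontinuous by Fatou's lemma. On $\Ocal$ the gradient $\bm Q_t-\sum_{i\in S_{t+1}}\bm C_{t,i}/\ell_i$ and the Hessian $\sum_{i\in S_{t+1}}\bm C_{t,i}\otimes\bm C_{t,i}/\ell_i^2$ are continuous and bounded by $b_\Psi/2$ and $H$. This gives the bound on $\bm\Psi_0$ and, by dominated convergence, differentiation under the expectation. The statements on $\tau$, on~\eqref{conciid} and on $\sigma^2_{\rm LR}$ follow from this bound and the proofs of parts~\ref{m_conc} and~\ref{m_mse} below. Finally, \eqref{bounds}, \eqref{curv} and the first-order condition give $\Ecal(\bm U)>\Ecal(\Us)$ for every other $\bm U\in\Ccal$.

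\ref{m_loc}: By (P1) and (P3) we may take $\kappa=B^2/\underline c=M_\psi/2$. Put $s\coloneqq\|\bar{\bm\Psi}_T\|_F$. On $\Acal_T^{\rm H}\cap\Acal_T^{\rm s}$ we have $\bar\Hcal_T[\D,\D]\ge\frac\alpha2\|\D\|_F^2$ and $4\kappa s\le\alpha/3$. Let $\Us+\D\in\Mcal_T$ with $\delta\coloneqq\|\D\|_F>0$. The first-order condition gives $\langle\bar{\bm g}_T,\D\rangle\ge\langle\bar{\bm\Psi}_T,\D\rangle\ge-s\delta$, so
\[
0\ \ge\ \Rcal_T(\Us+\D)-\Rcal_T(\Us)\ \ge\ -s\delta+\frac{\alpha\delta^2}{4(1+\kappa\delta)} .
\]
Therefore $\alpha\delta\le4s+4\kappa s\delta\le4s+\alpha\delta/3$, that is, $\delta\le6s/\alpha$. If two minimizers differ by $\D'$, then \eqref{ident} and the strict convexity of $\omega$ force $\langle\bm A_{t,i},\D'\rangle=0$ for all $t<T$ and $i\in S_{t+1}$. Then $\bar\Hcal_T[\D',\D']=0$, so $\D'=\bm 0$.

\ref{m_conc}: The inclusion restates part~\ref{m_loc}. Give the operators on $\Sy^m$ the Hilbert--Schmidt norm, which is Euclidean and dominates the operator norm. Then $\|\Hcal_t\|_{\rm HS}\le\sum_{i\in S_{t+1}}\|\bm A_{t,i}\|_F^2\le H$, and so $\|\Hcal_\star\|_{\rm HS}\le H$. Two positive semidefinite operators have a nonnegative inner product, whence $\|\Hcal_t-\Hcal_\star\|_{\rm HS}\le\sqrt2H$. Lemma~\ref{lem_iid}, applied to $\bm\Psi_t$ with $r=r_\epsilon$ and to $\Hcal_t-\Hcal_\star$ with $r=\alpha/2$, gives~\eqref{conciid}. Its bounded case, applied to $\bm\Psi_t$, gives the variant in part~\ref{m_prim}.

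On $F_\epsilon$, one of the $M$ coordinates of $\bar{\bm\Psi}_T$ has modulus at least $r_\epsilon/\sqrt M$, or one of the $M^2$ entries of $\bar\Hcal_T-\Hcal_\star$ has modulus at least $\alpha/(2M)$. Under mixing, Lemma~\ref{lem_mix} applies to each coordinate with $(b,v)=(\bar b_g,\bar v)$ and, by~\eqref{cov}, to each entry with $(b,v)=(2H,v_H)$. The union bound gives~\eqref{concmix}.

\ref{m_mse}: Square the bound of part~\ref{m_loc} and use $\E\|\bar{\bm\Psi}_T\|_F^2=T^{-2}\sum_{t,t'<T}\gamma(|t-t'|)\le\sigma_{\rm LR}^2/T$. The bound on $\gamma(k)$ is~\eqref{cov}, summed over the coordinates.

\ref{m_curve}: By the Cauchy--Schwarz inequality, $|\langle\bm C(z),\hat{\bm U}_T-\Us\rangle|\le B^2\|\hat{\bm U}_T-\Us\|_F$.
\end{proof}

\end{document}
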